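\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}
\newtheorem{Example}[theorem]{Example}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\hm}{\widehat{\mu}}
\newcommand{\reg}{\tau_{\mathrm{reg}}}
\numberwithin{equation}{section}

\begin{document}

\title{Spectra of self-similar measures with arbitrary integer digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all spectra of the equally weighted self-similar measure with an integer base and an arbitrary finite set of integer digits. The result also holds for integral self-affine measures on $\R^d$ whose mask has finitely many zeros modulo $\Z^d$. Every spectrum is read off from a tree of residue classes which, after finitely many levels, obeys a finite list of local rules. Such a tree gives a spectrum if and only if an explicit weighted count of the frequencies in its vertices is bounded below. This extends the tree description of Dai, He and Lai from consecutive digits to all digit sets, and it replaces their two growth conditions for regular labelings by one necessary and sufficient condition. We also show that completeness can be tested at a single prescribed point, and that an incomplete maximal orthogonal set has infinite codimension. Finally, we settle their question on labelings with infinitely many irregular paths: regularization always preserves completeness, but the converse fails even for arbitrarily sparse irregular paths.
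\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compactly supported probability measure $\mu$ on $\R^d$ is called \emph{spectral} when $L^2(\mu)$ has an orthonormal basis $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$, where $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$. The set $\Lambda$ is then a \emph{spectrum}. The subject goes back to Fuglede \cite{Fu}. Jorgensen and Pedersen \cite{JP} found the first singular continuous examples, and every Hadamard triple is now known to generate a spectral measure \cite{LaW,DHaL}. Once a measure is known to be spectral, one wants to know all of its spectra. For the cube they are the tiling sets \cite{LRW}. For fractal measures the problem has two parts: to describe the candidates, and to decide which of them are complete.

\medskip

Dutkay, Han and Sun \cite{DHS} studied both parts for the one-fourth Cantor measure by labeling a binary tree. Dai, He and Lai \cite{DHL} treated the measures $\mu_{q,b}$ with base $b$ and digits $0,1,\dots,q-1$, where $q$ divides $b$. They matched the maximal orthogonal sets with labelings of the $q$-adic tree \cite[Theorem 2.6]{DHL}. For regular labelings they gave one condition for completeness and another for incompleteness, both in terms of the number of non-zero digits \cite[Theorem 2.7]{DHL}. Further conditions are due to Dai \cite{D} and to Fu and Liu \cite{FL}.

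For other digits, the closest work is that of Deng, Dong and Li \cite{DDL}. Assuming that all zeros of $\hm$ are integer vectors, they obtained a tree structure, a sufficient condition and a separate necessary condition. Particular families are treated in \cite{ADH,CA,Z}. Exact criteria are known for special kinds of sets, such as self-replicating sets \cite{LaW,AFJ} and certain labelings for the one-fourth Cantor measure \cite{DFK}.

\medskip

Here we solve both parts on the line, for every integer base and every integer digit set, with no assumption on the candidate set. The proofs work in $\R^d$ whenever the mask has finitely many zeros on the torus. The new difficulty is that these zeros may be irrational, or have denominators prime to the base. The first place where the expansions of two frequencies differ then does not tell us which factor of $\hm$ makes them orthogonal. Indeed, a spectrum need not form a $q$-adic tree even when there is a Hadamard triple (Example \ref{ex}).

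We prove that \emph{every spectrum comes from a tree of residue classes which is eventually governed by finitely many local rules} (Theorem \ref{thA}). Our main result is that \emph{such a tree gives a spectrum if and only if a weighted count of the frequencies in its vertices is bounded away from zero} (Theorem \ref{thB}).

\medskip

Mao, Ouyang and Wu \cite{MOW} recently proved that, for the one-fourth Cantor measure, the Jorgensen--Pedersen identity only has to be checked at one point. They expected this to hold for more general self-similar measures. We show that \emph{one prescribed point suffices for all of our measures, and every maximal orthogonal set has codimension zero or infinity} (Theorem \ref{thC}).

\medskip

We then return to $\mu_{q,b}$. By \cite[Theorem 2.10]{DHL}, a labeling with finitely many irregular paths is spectral exactly when its regularization is. The case of infinitely many irregular paths was left open there. We show that \emph{one implication always holds, while the other fails even if the number of irregular paths grows arbitrarily slowly} (Theorem \ref{thD}).

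\medskip

Several of our tools have a history. Lower bounds for $\hm$ at rescaled frequencies were used by Strichartz \cite{Str} and in \cite{DHS,DHL,D}. Measures on the paths of a tree appear in \cite{DJ}, and projection-valued ones in \cite{DHaJ}. Proposition \ref{cyclic} is a Hilbert space counterpart of the argument in \cite{MOW}.

Section 2 contains the definitions and statements. We construct the tree in Section 3 and prove the completeness criteria in Section 4. Irregular labelings are the subject of Section 5.

\section{Setup and main results}

Let $R$ be a $d\times d$ integer matrix whose eigenvalues all have modulus greater than one, and put $B=R^T$. Let $D\subset\Z^d$ have $q\ge2$ elements. Give $D^n$ and $D^{\N}$ the uniform product probabilities, and set
$$
\phi_n(x)=\sum_{j=1}^nR^{-j}x_j,\qquad \phi(x)=\sum_{j=1}^\infty R^{-j}x_j .
$$
Let $\mu_n$ and $\mu$ be the distributions of $\phi_n$ and $\phi$. With the \emph{mask} $m(\xi)=q^{-1}\sum_{x\in D}e^{2\pi i\langle\xi,x\rangle}$, and with $\cZ$ denoting zero sets, we have
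\begin{equation}\label{zeros}
\hm_n(\xi)=\prod_{j=1}^nm(B^{-j}\xi),\quad \hm(\xi)=\hm_n(\xi)\hm(B^{-n}\xi),\quad \cZ(\hm)=\bigcup_{j\ge1}B^j\cZ(m).
\end{equation}

We use the usual normalization: $0\in D$, and the sets $R^jD$, $j\ge0$, generate the group $\Z^d$. On the line this means $0\in D$ and $\gcd D=1$, which a translation and a dilation always achieve. The normalization gives
\begin{equation}\label{extreme}
|m(B^jy)|=1\ \text{ for all } j\ge0\quad\Longrightarrow\quad y\in\Z^d,
\end{equation}
because the hypothesis says that $\langle y,R^jx\rangle\in\Z$ for all $j\geq0$ and $x\in D$. Our only other assumption is the following.

\medskip
\noindent{\bf (F)} \emph{The set $\cZ(m)$ is finite modulo $\Z^d$.}
\medskip

\noindent For $d=1$, (F) holds for every digit set. For $d=2$ it holds, for instance, for any three non-collinear digits.

\medskip

Let $H_n=L^2(D^n)$, with $H_0={\mathbb C}$, and let $u^n_\xi=e_\xi\circ\phi_n\in H_n$. This unit vector depends only on $\xi+B^n\Z^d$, and $\langle u_\xi^n,u_\eta^n\rangle=\hm_n(\xi-\eta)$. Put
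$$
W_n(\Gamma)=\operatorname{span}\{u^n_\gamma:\gamma\in\Gamma\},
$$
so that $W_n(\R^d)$ is a copy of $L^2(\mu_n)$. We call $\Lambda$ \emph{orthogonal} if $E(\Lambda)$ is orthogonal in $L^2(\mu)$, and \emph{full} if $W_n(\Lambda)=W_n(\R^d)$ for all $n$. Every spectrum is full; see \eqref{incl} below. The sign $\oplus$ always denotes an orthogonal sum.

\begin{Def}
A \emph{vertex of level $n$} is a coset $v=a+B^n\Z^d$, where $a\in\R^d$ and $n\geq0$. We write $u_v=u^n_a$. A \emph{tree} is a sequence $T=(T_n)_{n\ge0}$, where $T_n$ is a finite non-empty set of vertices of level $n$, such that each member of $T_{n+1}$ is contained in a member of $T_n$ and each $v\in T_n$ contains a member of $T_{n+1}$. The members of $T_{n+1}$ contained in $v$ are its \emph{children}. We put
$$
\Lambda(T)=\{\lambda\in\R^d:\lambda+B^n\Z^d\in T_n\ \text{for all } n\}.
$$
For $\Lambda\subset\R^d$, we let $T(\Lambda)$ consist of all vertices which meet $\Lambda$.
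\end{Def}

Let $\Delta=\bigcup_{j\ge0}B^{-j}\Z^d$. This is a group, and $B\Delta=\Delta$. By (F) there is a least integer $k\ge0$ with
\begin{equation}\label{memory}
B^{k+1}\big(\cZ(m)\cap\Delta\big)\subset\Z^d .
\end{equation}
It depends only on $R$ and $D$, and it is fixed from now on. For $v=a+B^n\Z^d\in T_n$, define
\begin{align*}
W_v&=\operatorname{span}\{u_{v'}:v'\in T_{n+k},\ v'\subset v\}\subset H_{n+k},\\
S_v&=\{s\in\Z^d/B^{k+1}\Z^d:\ a+B^ns\in T_{n+k+1}\}.
\end{align*}
The \emph{pattern} $S_v$ records the next $k+1$ generations below $v$. Another choice of $a$ translates it, which does not affect the following definition.

\begin{Def}\label{adm}
A non-empty set $S\subset\Z^d/B^{k+1}\Z^d$ is an \emph{admissible pattern} if

(i) $\hm_{k+1}(s-s')=0$ whenever $s,s'\in S$ are incongruent modulo $B\Z^d$;

(ii) $\dim W_{k+1}(S)=q\dim W_k(S)$.

\noindent A tree $T$ is \emph{admissible} if there is a level $n_0$ such that $H_{n_0+k}=\bigoplus_{v\in T_{n_0}}W_v$ and all vertices of level at least $n_0$ have admissible patterns.
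\end{Def}

There are finitely many admissible patterns, and they can be listed by linear algebra with roots of unity. If $k=0$, they are the sets $S$ for which $(R,D,S)$ is a Hadamard triple, that is, for which $\{u^1_s\}_{s\in S}$ is an orthonormal basis of $H_1$. For $\mu_{q,b}$ with $q\mid b$ we have $k=0$, and the labelings of \cite{DHL} give admissible trees with $n_0=0$ (see Section 5).

\begin{theorem}\label{thA}
An orthogonal set $\Lambda$ is full if and only if $T(\Lambda)$ is an admissible tree. A set is a full maximal orthogonal set if and only if it equals $\Lambda(T)$ for an admissible tree $T$ in which every vertex meets $\Lambda(T)$.
\end{theorem}

To decide completeness we use the continuous, strictly positive weight
$$
w(\xi)=\sum_{j=0}^\infty(2q)^{-j}\,|\hm(B^{-j}\xi)|^2 .
$$
For $v\in T_n$ we set
$$
\kappa(v)=\sum_{\lambda\in\Lambda(T)\cap v}w(B^{-n}\lambda).
$$
A \emph{path} of $T$ is a sequence $v_0\supset v_1\supset\cdots$ with $v_n\in T_n$. The following is our main result.

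\begin{theorem}\label{thB}
A set $\Lambda\subset\R^d$ is a spectrum of $\mu$ if and only if $\Lambda=\Lambda(T)$ for an admissible tree $T$ with $\inf_v\kappa(v)>0$. More precisely, for every admissible tree $T$ the following are equivalent.

{\upshape(i)} $\Lambda(T)$ is a spectrum.

{\upshape(ii)} $\inf_{v}\kappa(v)>0$, where $v$ runs over all vertices of $T$.

{\upshape(iii)} $\liminf_{n\to\infty}\kappa(v_n)>0$ for all but countably many paths $(v_n)$.

\noindent If they hold, then $\kappa(v)\ge(2q)^{-k}$ at every vertex of level at least $n_0$.
\end{theorem}

For a regular labeling of $\mu_{q,b}$, \cite[Proposition 4.3]{DHL} bounds a single term of $\kappa(v)$ from below by $c^{N+1}$, where $N$ counts the non-zero digits in the tail of that frequency. The growth conditions of \cite{DHL} follow one such frequency from each vertex. Summing over all the frequencies in the vertex makes the condition exact, and no regularity is needed. Since $w$ is bounded below on bounded sets, we have in particular the following.

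\begin{Cor}\label{cor}
Let $T$ be admissible. Suppose that, for some constant $C$, every $v\in T_n$ contains a point $\lambda\in\Lambda(T)$ with $|B^{-n}\lambda|\le C$. Then $\Lambda(T)$ is a spectrum.
\end{Cor}

The next example shows that $q$-adic trees do not suffice.

\begin{Example}\label{ex}
Let $R=36$ and $D=\{0,1,2\}+\{0,81\}$. Then $q=6$, $k=1$, and $(36,D,\{0,6,\dots,30\})$ is a Hadamard triple. The function $\hm_2$ vanishes on the integers congruent to $2$ modulo $4$, to $8$ modulo $16$, to $\pm12$ modulo $36$, or to $\pm432$ modulo $1296$. Hence the $36$ points of
$$
L=\{0,2\}+\{0,8\}+\{0,48,96\}+\{0,432,864\}
$$
give an orthonormal basis of $H_2$. So the set $\Lambda$ of finite sums $\sum_{j\geq0}1296^j\ell_j$, with $\ell_j\in L$, is orthogonal and full. Since $1295\notin L$, the set $\Lambda(T(\Lambda))$ has no negative element, and it equals $\Lambda$. By Corollary \ref{cor}, $\Lambda$ is a spectrum. But $L$ meets $12$ classes modulo $36$, so every vertex of even level has $12=2q$ children.
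\end{Example}

\begin{theorem}\label{thC}
Let $\Lambda$ be an orthogonal set with $0\in\Lambda$.

{\upshape(i)} Let the coordinates of $2\pi\theta\in\R^d$ be algebraic and linearly independent over $\Q$; for $d=1$ one can take $\theta=1/(2\pi)$. Then $\Lambda$ is a spectrum if and only if $\sum_{\lambda\in\Lambda}|\hm(\theta-\lambda)|^2=1$.

{\upshape(ii)} If $\Lambda$ is maximal and is not a spectrum, then the orthogonal complement of $E(\Lambda)$ in $L^2(\mu)$ is infinite dimensional.
\end{theorem}

\begin{Rem}
For $d\ge2$, neither direction of Theorem \ref{thB} survives without (F). If $R=2I$ and $D=\{0,1\}^2$, then $\mu$ is Lebesgue measure on the square. Its spectrum $\{(j,l+j\sqrt2):j,l\in\Z\}$ meets infinitely many cosets of $\Z^2$, so it comes from no tree.

For the other direction, take the Hadamard triple of \cite[Example 5.4]{DL}:
$$
R=\begin{pmatrix}4&0\\1&2\end{pmatrix},\quad D=\{0,1\}\times\{0,3\},\quad L=\{0,2\}\times\{0,1\}.
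$$
The classes of $L+BL+\dots+B^{n-1}L$ form a tree which satisfies Definition \ref{adm} with $k=n_0=0$. It also satisfies the hypothesis of Corollary \ref{cor}, so $\inf\kappa>0$. However, $\hm(\xi)$ contains the factors $1+e^{6\pi i\xi_2/2^j}$, $j\ge1$, so it vanishes when $\xi_2\in\frac13+\Z$. Thus $e_{(0,1/3)}$ is orthogonal to all of $E(\Z^2)$.
\end{Rem}

For the last result, let $b=qr$ with integers $q,r\ge2$, and let $\mu=\mu_{q,b}$. We recall the terminology of \cite{DHL}. Words are written in the alphabet $\{0,\dots,q-1\}$, and $\sigma|_j$ is the prefix of $\sigma$ of length $j$. A \emph{labeling} $\tau$ assigns to each non-empty finite word an element of $\{-1,0,\dots,b-2\}$ congruent modulo $q$ to its last letter. Let $\Lambda(\tau)$ be the set of sums $\sum_{j\geq1}\tau(\omega|_j)b^{j-1}$, over the infinite words $\omega$ whose labels are eventually zero. The labeling is a \emph{maximal mapping} if $\tau(0^n)=0$ for all $n$ and each finite word is a prefix of such an $\omega$. It is \emph{spectral} if $r\Lambda(\tau)$ is a spectrum.

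Let $\I$ be the set of words $I$ which end in a non-zero letter and satisfy $\tau(I0^\ell)\ne0$ for infinitely many $\ell$. The words $I0^\infty$, $I\in\I$, are the \emph{irregular paths}. The \emph{regularization} $\reg$ is obtained by changing $\tau(I0^\ell)$ to $0$ for all $I\in\I$ and $\ell\ge1$.

\begin{theorem}\label{thD}
{\upshape(i)} If a maximal mapping $\tau$ is spectral, then so is $\reg$.

{\upshape(ii)} The converse holds if at most countably many infinite words have infinitely many prefixes in $\I$.

{\upshape(iii)} Let $g:\N\to[1,\infty)$ be non-decreasing and unbounded. There is a non-spectral maximal mapping $\tau$ such that $\reg$ is spectral and $\#\{I\in\I:|I|\le n\}\le g(n)$ for all $n$.
\end{theorem}

\section{Maximal orthogonal sets}

In this section we prove Theorem \ref{thA}. Composition with $\phi$ embeds $L^2(\mu)$ isometrically in $H=L^2(D^\N)$. Splitting off the first $n$ coordinates gives $H=H_n\otimes H$ and $H_{n+j}=H_n\otimes H_j$, with
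\begin{equation}\label{tensor}
e_\xi=u^n_\xi\otimes e_{B^{-n}\xi},\qquad u_\xi^{n+j}=u^n_\xi\otimes u^j_{B^{-n}\xi}.
\end{equation}
Consequently
\begin{equation}\label{incl}
E(\Gamma)\subset W_n(\Gamma)\otimes H,\qquad W_{n+j}(\Gamma)\subset W_n(\Gamma)\otimes H_j .
\end{equation}
If $e_\xi$ lies in the closed span of $E(\Gamma)$, it follows that $u^n_\xi\in W_n(\Gamma)$. In particular, spectra are full.

By (F) we can fix an integer $M\ge1$ with $\cZ(m)\cap\Q^d\subset M^{-1}\Z^d$. The first lemma confines the irrational zeros to finitely many levels.

\begin{Lem}\label{coarse}
An orthogonal set $\Lambda$ meets only finitely many cosets of $\Z^d$. Moreover, there is $n_1$ such that for $n\ge n_1$ and $\lambda,\lambda'\in\Lambda$,
$$
\lambda-\lambda'\notin M^{-1}B^n\Z^d\quad\Longrightarrow\quad u^n_\lambda\perp u^n_{\lambda'} .
$$
\end{Lem}

\begin{proof}
We may assume that $0\in\Lambda$. Let $\overline\Lambda$ be the image of $\Lambda$ in $\R^d/\Q^d$, and let $A$ be the finite set of non-zero classes of zeros of $m$. The group $G$ generated by the sets $B^jA$, $j\ge0$, is torsion-free. By the Cayley--Hamilton theorem it is finitely generated, and $B$ acts on it as an integer matrix whose eigenvalues are eigenvalues of $B$. Hence $\bigcap_jB^jG=\{0\}$.

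Suppose that $0\ne c\in\overline\Lambda$, and let $x\in\overline\Lambda\setminus\{0,c\}$. By \eqref{zeros}, $x=B^ia$ and $x-c=B^ja'$ with $a,a'\in A$ and $i,j\ge1$. Then $c\in B^{\min(i,j)}G$, so $\min(i,j)$ is bounded in terms of $c$. This leaves finitely many possibilities for $x$. Thus $\overline\Lambda$ is finite, and we can choose $n_1$ so that $B^{n_1}G$ contains no non-zero element of $\overline\Lambda-\overline\Lambda$.

For distinct $\lambda,\lambda'\in\Lambda$ write $\lambda-\lambda'=B^j\alpha$, with $j\geq1$ and $\alpha\in\cZ(m)$. If $\alpha\notin\Q^d$, then $j<n_1$. If $\alpha\in\Q^d$ and $\lambda-\lambda'\notin M^{-1}B^n\Z^d$, then $j<n$. In both cases $\hm_n(\lambda-\lambda')=0$. Taking $\lambda'=0$, we also get $\Lambda\subset M^{-1}\Z^d\cup\bigcup_{1\le j<n_1}B^j\cZ(m)$, which is finite modulo $\Z^d$.
\end{proof}

Next we exclude exact overlaps. For spectral measures this goes back to \cite{DHJ}. We use the same idea of local translations, but only a full set is available.

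\begin{Lem}\label{overlap}
If there is a full orthogonal set $\Lambda$, then every $\phi_n$ is injective. Hence $W_n(\Lambda)=H_n$ for all $n$.
\end{Lem}

\begin{proof}
Let $N\ge n_1$. We first claim that atoms $z,z'$ of $\mu_N$ with $t=z'-z\in MR^{-N}\Z^d$ have the same mass. By Lemma \ref{coarse} and fullness, $L^2(\mu_N)=\bigoplus_CW_N(\Lambda\cap C)$, where $C$ runs over the cosets of $M^{-1}B^N\Z^d$. The number $e^{2\pi i\langle\lambda,t\rangle}$ is constant for $\lambda\in C$. So there is a unitary operator $U$ on $L^2(\mu_N)$ with $Ue_\lambda=e^{2\pi i\langle\lambda,t\rangle}e_\lambda$ for all $\lambda\in\Lambda$. By linearity, $(Uf)(z)=f(z')$ for all $f$. Evaluation at $z$ has norm $\mu_N(\{z\})^{-1/2}$, and the claim follows.

Suppose that $\phi_p(\eta)=\phi_p(\eta')$ for distinct $\eta,\eta'\in D^p$. The powers of $R$ are eventually periodic modulo $M$. After appending zeros to both words, we may therefore assume that $p\ge n_1$ and that $R^{ip}\equiv R^p\pmod M$ for all $i\ge1$. Put $N=p(Mq^p+1)$. Let $z$ be a vertex of the convex hull of $\phi_N(D^N)$. Some linear functional is maximized on $\phi_N(D^N)$ only at $z$, so $z=\phi_N(x)$ for exactly one word $x$.

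Cut $x$ into blocks $\beta_0,\dots,\beta_{Mq^p}$ of length $p$, numbered from the right. Then
$$
R^Nz=\sum_{i=0}^{Mq^p}R^{ip}\big(R^p\phi_p(\beta_i)\big),\qquad R^p\phi_p(\beta_i)\in\Z^d .
$$
Among the blocks with $i\ge1$, some $M$ are equal. Replace each of these by $\eta$. This changes $R^Nz$ by an element of $M\Z^d$, so the new atom $z'$ has the same mass $q^{-N}$ as $z$. But $z'$ has two representations, since $\eta$ can be exchanged for $\eta'$. This is a contradiction.
\end{proof}

The next lemma is the main step. It shows that, in a full set, the zeros outside $\Delta$ are needed only at finitely many levels.

\begin{Lem}\label{fine}
Let $\Lambda$ be a full orthogonal set. There is $n_0$ such that for $n\ge n_0$ and $\lambda,\lambda'\in\Lambda$,
$$
\lambda-\lambda'\notin B^n\Z^d\quad\Longrightarrow\quad u^{n+k}_\lambda\perp u^{n+k}_{\lambda'} .
$$
\end{Lem}

\begin{proof}
Split $\Lambda$ into its classes $\Lambda_1,\dots,\Lambda_s$ modulo $\Delta$; there are finitely many by Lemma \ref{coarse}. Choose $l\geq0$ with $B^l(\Delta\cap M^{-1}\Z^d)\subset\Z^d$. For $N>l$ put
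$$
\epsilon_N=\max_{\gamma\in M^{-1}\Z^d\setminus\Delta}\ \prod_{j=l}^{N-1}|m(B^j\gamma)|,
$$
with $\epsilon_N=0$ if there is no such $\gamma$. Modulo $\Z^d$ there are finitely many $\gamma$, and each orbit $B^j\gamma$ ends in a non-zero cycle. By \eqref{extreme}, $|m|<1$ somewhere on that cycle. Hence $\epsilon_N\to0$.

We claim that, for $N>\max(l,n_1)$ and $i\ne i'$,
\begin{equation}\label{angle}
|\langle f,g\rangle|\le\epsilon_N\|f\|\|g\|\qquad\text{for } f\in W_N(\Lambda_i),\ g\in W_N(\Lambda_{i'}).
\end{equation}
Let $C$ be a coset of $M^{-1}B^N\Z^d$. For $\lambda,\lambda'\in\Lambda\cap C$, write $\lambda-\lambda'=B^N\gamma$ with $\gamma\in M^{-1}\Z^d$. If both points lie in $\Lambda_i$, then $\gamma\in\Delta$, so $\lambda-\lambda'\in B^{N-l}\Z^d$. Therefore
$$
W_N(\Lambda_i\cap C)\subset u_\lambda^{N-l}\otimes H_l\qquad\text{for }\lambda\in\Lambda_i\cap C .
$$
If instead $\lambda\in\Lambda_i$ and $\lambda'\in\Lambda_{i'}$, then $\gamma\notin\Delta$, so
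$$
|\langle u^{N-l}_\lambda,u^{N-l}_{\lambda'}\rangle|=|\hm_{N-l}(B^N\gamma)|\le\epsilon_N .
$$
This proves \eqref{angle} for $f\in W_N(\Lambda_i\cap C)$ and $g\in W_N(\Lambda_{i'}\cap C)$. Different cosets $C$ give orthogonal subspaces by Lemma \ref{coarse}, so the claim follows from the Cauchy--Schwarz inequality.

Fix $n_0>\max(l,n_1)$ with $s\epsilon_{n_0}<1$. By \eqref{angle}, the subspaces $W_{n_0}(\Lambda_i)$ are linearly independent. For $N\ge n_0$, the same is then true of the subspaces $W_{n_0}(\Lambda_i)\otimes H_{N-n_0}$. These contain the subspaces $W_N(\Lambda_i)$, which together span $H_N$ by Lemma \ref{overlap}. It follows that
$$
W_N(\Lambda_i)=W_{n_0}(\Lambda_i)\otimes H_{N-n_0}.
$$
For $f\in W_{n_0}(\Lambda_i)$ and $g\in W_{n_0}(\Lambda_{i'})$, we may thus apply \eqref{angle} to $f\otimes1$ and $g\otimes1$. Letting $N\to\infty$ gives $f\perp g$. This proves the lemma when $\lambda-\lambda'\notin\Delta$.

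If $\lambda-\lambda'\in\Delta\setminus B^n\Z^d$, then $\lambda-\lambda'=B^j\alpha$ with $\alpha\in\cZ(m)\cap\Delta$. By \eqref{memory} we have $j\le n+k$, so $\hm_{n+k}(\lambda-\lambda')=0$.
\end{proof}

\begin{Lem}\label{local}
A tree $T$ is admissible from level $n_0$ if and only if
\begin{equation}\label{global}
H_{n+k}=\bigoplus_{v\in T_n}W_v\qquad\text{for all } n\ge n_0 .
\end{equation}
In that case, every vertex $v$ of level at least $n_0$ satisfies
\begin{equation}\label{split}
W_v\otimes H_1=\bigoplus_{v'\text{ a child of }v}W_{v'} .
\end{equation}
\end{Lem}

\begin{proof}
Let $v=a+B^n\Z^d\in T_n$. The map $f\mapsto u_v\otimes(u^j_{B^{-n}a}\,f)$ is an isometry from $H_j$ into $H_{n+j}$, and it sends $u^j_s$ to $u^{n+j}_{a+B^ns}$ for $s\in\Z^d$. So condition (i) for $S_v$ says that the spaces $W_{v'}$ of the children are orthogonal. Condition (ii) says that their sum has dimension $q\dim W_v$. That sum always lies in $W_v\otimes H_1$, by \eqref{incl}. Hence $S_v$ is admissible exactly when \eqref{split} holds.

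An admissible tree now satisfies \eqref{global} by induction. Conversely, \eqref{global} at levels $n$ and $n+1$ gives \eqref{split} by counting dimensions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
If $\Lambda$ is full and orthogonal, then $T(\Lambda)$ is a tree by Lemma \ref{coarse}. It satisfies \eqref{global} by Lemmas \ref{overlap} and \ref{fine}, so it is admissible. Conversely, if $T(\Lambda)$ is admissible, then $W_n(\Lambda)=H_n$ for large $n$, and hence for all $n$ by \eqref{incl}. This proves the first assertion.

If $T$ is admissible, then $\Lambda(T)$ is orthogonal. Indeed, two of its points lie in different vertices at all large levels, so \eqref{global} and \eqref{tensor} apply. A full maximal orthogonal set $\Lambda$ is contained in $\Lambda(T(\Lambda))$, and is therefore equal to it.

Finally, let $T$ be admissible, and suppose that each vertex meets $\Lambda(T)$. Then $T(\Lambda(T))=T$, so $\Lambda(T)$ is full. Let $\Lambda'\supset\Lambda(T)$ be orthogonal. It is full as well, so $T(\Lambda')$ is an admissible tree containing $T$. If it had an additional vertex, it would have one at every large level. The non-zero space attached to that vertex would be orthogonal to all the spaces $W_v$ of $T$ at the same level, which contradicts \eqref{global} for $T$. Thus $T(\Lambda')=T$ and $\Lambda'=\Lambda(T)$.
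\end{proof}

\section{Spectra}

Fix an admissible tree $T$, with $n_0$ as in Definition \ref{adm}. We will decompose $L^2(\mu)$ over the paths of $T$, in such a way that $E(\Lambda(T))$ spans the atomic part.

\begin{Lem}\label{onto}
We have $L^2(\mu)=H$.
\end{Lem}

\begin{proof}
By \eqref{global}, each $\phi_n$ is injective. If $\phi(x)=z$, then $R^n\phi_n(x)$ is an integer point of $R^nz-\phi(D^\N)$. The number of such points is bounded independently of $n$ and $z$. So the Borel function $N(x)=\#\phi^{-1}(\phi(x))$ is bounded.

Put $x^{(n)}=(x_{n+1},x_{n+2},\dots)$. Then $N(x^{(n)})$ counts the elements of $\phi^{-1}(\phi(x))$ which begin with $x_1\cdots x_n$. Thus $N(x^{(n)})\le N(x)$. Both sides have the same integral, so almost everywhere they agree for all $n$. This means that $N(x)=1$ almost everywhere. Hence $1_C=1_{\phi(C)}\circ\phi$ almost everywhere, for each cylinder $C\subset D^\N$.
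\end{proof}

Let $X$ be the compact space of paths of $T$, and let $[v]$ be the set of paths through $v$. We identify $\lambda\in\Lambda(T)$ with the path $(\lambda+B^n\Z^d)_n$. For $v\in T_n$ with $n\ge n_0$, let $P[v]$ be the orthogonal projection of $H=H_{n+k}\otimes H$ onto $W_v\otimes H$. By \eqref{global} and \eqref{split}, this assignment is finitely additive on the clopen subsets of $X$, and $P(X)=I$. By compactness it extends to a projection-valued Borel measure $P$ on $X$. For $\xi\in\R^d$ we obtain a probability measure
$$
\nu_\xi(A)=\|P(A)e_\xi\|^2 .
$$

By \eqref{tensor}, $W_v=u_v\otimes W_v'$ for a non-zero subspace $W'_v\subset H_k$. Let $\Pi_v$ be the projection of $H$ onto $W'_v\otimes H$. Then
\begin{equation}\label{Pv}
P[v](f\otimes g)=\langle f,u_v\rangle\,u_v\otimes\Pi_vg\qquad(f\in H_n,\ g\in H).
\end{equation}
In particular,
\begin{equation}\label{upper}
\nu_\xi[v]\le|\langle u^n_\xi,u_v\rangle|^2 .
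\end{equation}
Call $\theta\in\R^d$ \emph{free} if $\langle u^n_\theta,u_v\rangle\ne0$ for all $n$ and all $v\in T_n$. By (F), all but countably many points are free.

\begin{Prop}\label{cyclic}
If $\theta$ is free, then $\nu_\theta(A)=0$ if and only if $P(A)=0$.
\end{Prop}

\begin{proof}
For $n\ge n_0$ and $f\in H_n$, formula \eqref{Pv} gives
$$
f\otimes e_{B^{-n}\theta}=\sum_{v\in T_n}\frac{\langle f,u_v\rangle}{\langle u^n_\theta,u_v\rangle}\,P[v]e_\theta .
$$
The vectors on the left are the products of $e_\theta$ with functions of finitely many coordinates, so they are dense in $H$. If $P(A)e_\theta=0$, then $P(A)$ annihilates all of them, since it commutes with each $P[v]$. The other direction is trivial.
\end{proof}

For a path $\omega=(a_n+B^n\Z^d)_n$, put $y_n=B^{-n}a_n\in\R^d/\Z^d$. Then $By_{n+1}=y_n$, and any tail of $(y_n)$ determines $\omega$. Let $Y(\omega)$ be the set of limit points of $(y_n)$. By compactness, $BY(\omega)=Y(\omega)$. Let $F$ be the image of $\cZ(\hm)$ in $\R^d/\Z^d$.

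\begin{Lem}\label{limit}
{\upshape(i)} If $Y(\omega)=\{0\}$, then $\omega\in\Lambda(T)$.

{\upshape(ii)} At most countably many paths satisfy $Y(\omega)\subset F$.
\end{Lem}

\begin{proof}
Suppose first that $Y(\omega)$ is finite. Write $y_n=z_n+\epsilon_n$, where $z_n\in Y(\omega)$ and $\epsilon_n\to0$ in $\R^d$. Then
$$
Bz_{n+1}-z_n\equiv\epsilon_n-B\epsilon_{n+1}\pmod{\Z^d}.
$$
The left side takes finitely many values, and the right side tends to $0$. So from some index $N$ on we have $Bz_{n+1}=z_n$, and $\epsilon_n=B^{-n}t$ for a fixed $t\in\R^d$. If $Y(\omega)=\{0\}$, this says that $t$ belongs to every vertex of $\omega$, which proves (i).

In general, $B$ permutes the finite set $Y(\omega)$, so $(z_n)_{n\ge N}$ runs through a cycle. Periodic points of $B$ are rational. Hence there are countably many choices for $N$, for $(z_n)_{n\geq N}$, for $y_N$, and for $\epsilon_N\in y_N-z_N+\Z^d$. These data determine $\omega$. Thus only countably many paths have a finite limit set.

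Now let $Y(\omega)\subset F$ and $y\in Y(\omega)$. For every $l$ we have $y\in B^lY(\omega)\subset B^lF$. By (F), there is therefore $\alpha\in\cZ(m)$ with $y\equiv B^i\alpha\equiv B^j\alpha$ for some $i\ne j$. The matrix $B^i-B^j$ is invertible, so $\alpha$ is rational and $My=0$. Hence $Y(\omega)$ is finite, and (ii) follows.
\end{proof}

\begin{Prop}\label{atoms}
If $\lambda\in\Lambda(T)$, then $P(\{\lambda\})$ is the projection onto ${\mathbb C}e_\lambda$. If $\omega\in X\setminus\Lambda(T)$, then $P(\{\omega\})=0$. Consequently, for $\Lambda\subset\Lambda(T)$ and any free $\theta$,
\begin{equation}\label{test}
\Lambda\text{ is a spectrum}\iff P(X\setminus\Lambda)=0\iff\nu_\theta(X\setminus\Lambda)=0 .
\end{equation}
\end{Prop}

\begin{proof}
The range of $P(\{\lambda\})$ is the intersection of the spaces $W_v\otimes H$ with $\lambda\in v$. It contains $e_\lambda$, and it lies in $u^n_\lambda\otimes H$ for all $n\geq n_0$. If $f$ belongs to it, then $f\overline{e_\lambda}$ does not depend on the first $n$ coordinates, for any $n$. By Kolmogorov's zero-one law, $f\overline{e_\lambda}$ is constant.

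Suppose that $P(\{\omega\})\ne0$, and let $\theta$ be free. By Proposition \ref{cyclic} and \eqref{upper},
$$
0<\nu_\theta(\{\omega\})\le\prod_{j=1}^\infty|m(B^{-j}\theta-y_j)|^2 .
$$
Hence $|m(y_j)|\to1$, and $|m|=1$ on the invariant set $Y(\omega)$. By \eqref{extreme}, $Y(\omega)=\{0\}$, so $\omega\in\Lambda(T)$ by Lemma \ref{limit}.

Finally, $P(\Lambda)$ projects onto the closed span of $E(\Lambda)$. So \eqref{test} follows from Lemma \ref{onto} and Proposition \ref{cyclic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
A spectrum is a full maximal orthogonal set, so it has the form $\Lambda(T)$ by Theorem \ref{thA}. It remains to prove the assertions about an admissible tree $T$.

Write $\Lambda=\Lambda(T)$. For $v\in T_n$, the set $\Gamma_v=B^{-n}(\Lambda\cap v)$ is orthogonal by \eqref{tensor}. Let $G_v$ be the projection onto the closed span of $E(\Gamma_v)$. If $\{f_i\}$ is an orthonormal basis of $H_j$, then \eqref{tensor} gives
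\begin{equation}\label{trace}
K_j(v):=\sum_{\gamma\in\Gamma_v}|\hm(B^{-j}\gamma)|^2=\sum_i\|G_v(f_i\otimes1)\|^2\le q^j .
\end{equation}
By definition, $\kappa(v)=\sum_{j\ge0}(2q)^{-j}K_j(v)$.

\smallskip
(i)$\Rightarrow$(ii). Let $v$ have level at least $n_0$. By \eqref{test}, $P[v]=P([v]\cap\Lambda)$, and so $G_v=\Pi_v$. Then \eqref{trace} gives $K_k(v)=\dim W'_v\ge1$, so $\kappa(v)\ge(2q)^{-k}$. In particular, every vertex of $T$ meets $\Lambda$. Since $w>0$, the finitely many vertices of level less than $n_0$ also have $\kappa(v)>0$.

\smallskip
(ii)$\Rightarrow$(iii) is trivial.

\smallskip
(iii)$\Rightarrow$(i). Suppose that $\Lambda$ is not a spectrum, and let $\theta$ be free. Then $\nu_\theta(X\setminus\Lambda)>0$. For $v\in T_n$ with $n\ge n_0$, Proposition \ref{atoms} and \eqref{upper} give
$$
\nu_\theta(\Lambda\cap[v])=|\langle u^n_\theta,u_v\rangle|^2\,\|G_ve_{B^{-n}\theta}\|^2\ge\nu_\theta[v]\,\|G_ve_{B^{-n}\theta}\|^2 .
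$$
By the martingale convergence theorem, $\nu_\theta(\Lambda\cap[v_n])/\nu_\theta[v_n]\to0$ for almost every path $\omega=(v_n)$ outside $\Lambda$. Also $e_{B^{-n}\theta}\to1$ in $H$. So these paths satisfy
\begin{equation}\label{K0}
K_0(v_n)=\|G_{v_n}1\|^2\longrightarrow0 .
\end{equation}

The measure $\nu_\theta$ has no atoms outside $\Lambda$, so \eqref{K0} holds for uncountably many paths. By (iii) and Lemma \ref{limit}, one of them has both $\liminf\kappa(v_n)>0$ and $Y(\omega)\not\subset F$. Along a subsequence, we then have $y_n\to y\notin F$.

Fix $j$, and let $\delta_j(\xi)=\min_{z\in\Z^d}|\hm_j(\xi+z)|$. As $\hm_j$ is $B^j\Z^d$-periodic, this is a continuous function on $\R^d/\Z^d$, and it is positive outside $F$. Since $\Gamma_{v_n}\subset y_n+\Z^d$, formula \eqref{zeros} gives
$$
\delta_j(y_n)^2K_j(v_n)\le K_0(v_n).
$$
Thus $K_j(v_n)\to0$ along the subsequence, for every $j$. By \eqref{trace} and dominated convergence, $\kappa(v_n)\to0$ along it. This is a contradiction.
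\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
(i) Necessity is Parseval's identity. Conversely, suppose that the sum equals $1$. Then $e_\theta$ lies in the closed span of $E(\Lambda)$, so $u^n_\theta\in W_n(\Lambda)$ for all $n$.

In the variables $\cos2\pi\xi_l$ and $\sin2\pi\xi_l$, the zeros of $m$ form a finite real algebraic set defined over $\Q$. Its points therefore have algebraic coordinates. Since $\Lambda\subset\{0\}\cup\cZ(\hm)$, the number $e_\lambda(z)$ is algebraic for all $\lambda\in\Lambda$ and $z\in\Q^d$. On the other hand, the Lindemann--Weierstrass theorem says that exponentials of distinct algebraic numbers are linearly independent over $\overline\Q$. This applies to the numbers $e_\theta(z)$, $z\in\Q^d$.

If $W_n(\Lambda)\ne W_n(\R^d)$, there are algebraic numbers $c_z$, indexed by $z\in\phi_n(D^n)$ and not all zero, with $\sum_zc_ze_\lambda(z)=0$ for all $\lambda\in\Lambda$. As $u^n_\theta\in W_n(\Lambda)$, we get $\sum_zc_ze_\theta(z)=0$, which is impossible. So $\Lambda$ is full, and $T(\Lambda)$ is admissible. The same linear independence gives $\hm_n(\theta-\lambda)\ne0$ for all $n$ and all $\lambda\in\Lambda$. Thus $\theta$ is free for $T(\Lambda)$. Our hypothesis says that $\nu_\theta(\Lambda)=1$, and \eqref{test} applies.

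\smallskip
(ii) Suppose first that $\Lambda$ is full, so that $\Lambda=\Lambda(T)$ with $T$ admissible. The complement is the range of $P(X\setminus\Lambda)$. For free $\theta$, the measure $\nu_\theta$ is non-zero and non-atomic on $X\setminus\Lambda$. Hence $X\setminus\Lambda$ contains infinitely many disjoint sets with non-zero projections.

Suppose now that $W_n(\Lambda)\ne W_n(\R^d)$ for some $n$, and let $\Pi$ be the projection of $H_n$ onto $W_n(\Lambda)^\perp$. The operator $\Pi\otimes I$ annihilates $E(\Lambda)$, and it sends $e_\xi$ to $\Pi u^n_\xi\otimes e_{B^{-n}\xi}$. We have $\Pi u^n_\xi\ne0$ on a non-empty open set of $\xi$. By analyticity, the corresponding $e_{B^{-n}\xi}$ span a dense subspace of $L^2(\mu)$. That space is infinite dimensional, because the support of $\mu$ contains all the sets $R^{-j}D$, $j\geq1$. Hence $\Pi\otimes I$ has infinite rank on $L^2(\mu)$, which proves the claim.
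\end{proof}

\section{Irregular spectra}

Let $\mu=\mu_{q,b}$ with $b=qr$ and $q,r\geq2$. Here $k=0$, and the zeros of $\hm$ are integers of modulus at least $r$. For a labeling $\tau$ and a word $\sigma$ of length $n$, put
$$
a_\tau(\sigma)=r\sum_{j=1}^n\tau(\sigma|_j)b^{j-1}.
$$
The cosets $a_\tau(\sigma)+b^n\Z$ form a tree $T^\tau$, in which every pattern is $\{0,r,\dots,(q-1)r\}$. So $T^\tau$ is admissible with $n_0=0$, and its paths are the infinite words.

A number $t$ lies in all vertices of a path exactly when $t/r$ is an integer whose base $b$ digits, taken in $\{-1,\dots,b-2\}$, are the labels of that path. Such expansions of integers terminate \cite[Lemma 2.4]{DHL}. Hence $\Lambda(T^\tau)=r\Lambda(\tau)$. The measures of Section 4 become
$$
\nu^\tau_\xi[\sigma]=|\hm_n(\xi-a_\tau(\sigma))|^2,
$$
and every irrational $\xi$ is free.

Put $\rho=r(b-2)/(b-1)<r$, and fix an irrational $\theta\in[-\rho,\rho]$. Let $\mathcal N$ be the set of infinite words with infinitely many non-zero letters. It is disjoint from $\Lambda(T^\tau)$, and its complement is countable. By Proposition \ref{atoms},
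\begin{equation}\label{null}
\tau\text{ is spectral}\iff\nu^\tau_\theta(\mathcal N)=0 .
\end{equation}
Let $\tau_\sigma$ be the labeling $\eta\mapsto\tau(\sigma\eta)$, and let $y_\tau(\sigma)=b^{-n}(\theta-a_\tau(\sigma))$. This number is irrational. It lies in $[-\rho,\rho]$ by induction on $n$, since $\rho+r(b-2)=b\rho$. For Borel sets $A$ we have
\begin{equation}\label{markov}
\nu^\tau_\theta(\sigma A)=\nu^\tau_\theta[\sigma]\;\nu^{\tau_\sigma}_{y_\tau(\sigma)}(A),
\end{equation}
as one checks on cylinders.

\begin{Lem}\label{tail}
Let $\tau$ and $\tau'$ be labelings. Let $\mathcal A$ be the set of infinite words $\omega$ with $\tau(\omega|_n)=\tau'(\omega|_n)$ for all large $n$. Then $\nu^\tau_\theta$ and $\nu^{\tau'}_\theta$ have the same null sets within $\mathcal A$.
\end{Lem}

\begin{proof}
Let $C_\sigma$ be the closed set of infinite words along which $\tau_\sigma$ and $\tau'_\sigma$ agree at every level. Then $\mathcal A=\bigcup_\sigma\sigma C_\sigma$. For each $y$, the measures $\nu^{\tau_\sigma}_y$ and $\nu^{\tau'_\sigma}_y$ agree on the cylinders which meet $C_\sigma$. So they agree on the closed subsets of $C_\sigma$, and hence on its Borel subsets. By Proposition \ref{cyclic}, their null sets are the same for all irrational $y$. Now apply \eqref{markov} to $\tau$ and to $\tau'$.
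\end{proof}

\begin{proof}[Proof of Theorem \ref{thD}]
Let $\I^\infty\subset\mathcal N$ be the set of words with infinitely many prefixes in $\I$. Put $c=\min_{|y|\le\rho}|\hm(y)|^2>0$. For $I\in\I$,
$$
\nu^{\reg}_\theta(\{I0^\infty\})=\nu^{\reg}_\theta[I]\,|\hm(y_{\reg}(I))|^2\ge c\,\nu^{\reg}_\theta[I].
$$
The words $I0^\infty$ are distinct, so $\sum_{I\in\I}\nu^{\reg}_\theta[I]\le1/c$. By the Borel--Cantelli lemma, $\nu^{\reg}_\theta(\I^\infty)=0$.

Along a word in $\mathcal N\setminus\I^\infty$, the labelings $\tau$ and $\reg$ differ only finitely often. So Lemma \ref{tail} and \eqref{null} give
$$
\tau\text{ is spectral}\iff\reg\text{ is spectral and }\nu^\tau_\theta(\I^\infty)=0 .
$$
This proves (i). It also proves (ii), because $\nu^\tau_\theta$ has no atoms in $\mathcal N$.

\smallskip
(iii) Define an auxiliary labeling $\tau^*$ by $\tau^*(0^\ell)=q$ for $\ell\geq1$, and label every other word by its last letter. Then $r\Lambda(\tau^*)$ consists of the points $a_{\tau^*}(J)$, where $J$ ends in a non-zero letter. The vertex of $\sigma$ contains $a_{\tau^*}(\sigma1)$, so $\tau^*$ is spectral by Corollary \ref{cor}. By Parseval's identity and Dini's theorem, there are integers $p_i\geq1$ such that
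\begin{equation}\label{dini}
\sum_{J\in\mathcal J_i}\nu^{\tau^*}_y(\{J0^\infty\})=\sum_{J\in\mathcal J_i}|\hm(y-a_{\tau^*}(J))|^2\ge1-2^{-i-1}
\end{equation}
for all $|y|\le\rho$ and $i\geq0$. Here $\mathcal J_i$ is the set of words of length at most $p_i$ which end in a non-zero letter.

Starting from $\I_0=\{1\}$, define
$$
\I_{i+1}=\{I0^{L_i}J:\ I\in\I_i,\ J\in\mathcal J_i\}.
$$
We choose $L_i$ larger than the length of every word in $\I_0\cup\dots\cup\I_i$, and so large that
$$
g(L_i)\ge\#\I_0+\dots+\#\I_i+\#\I_i\cdot\#\mathcal J_i .
$$
Then the sets $\I_i$ are disjoint, and $L_{i+1}>L_i+p_i$. Put $\tau(I0^\ell)=q$ for $I\in\I_i$ and $\ell>L_i$. Label every other word by its last letter.

For this labeling, $\I=\bigcup_i\I_i$. The words of $\I_{i+1}$ are longer than $L_i$, so the choice of $L_i$ gives the required bound by $g$. These words also contain the block $0^{L_i}$. Hence, for any $\sigma$, only finitely many words $\sigma1^\ell$ lie in $\I$, and $\tau$ is a maximal mapping. The regularization $\reg$ labels every word by its last letter, so it is spectral by Corollary \ref{cor}.

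It remains to show that $\tau$ is not spectral. Let $U_i=\bigcup_{I\in\I_i}[I0^{L_i}]$. These sets decrease, and their intersection lies in $\mathcal N$. Since $L_{i+1}>p_i$, each of these unions is disjoint, by induction on $i$.

Let $\sigma=I0^{L_i}$ with $I\in\I_i$, and let $J\in\mathcal J_i$. The labelings $\tau_\sigma$ and $\tau^*$ agree on all prefixes of $J0^{L_{i+1}}$. Indeed, both give the label $q$ to a prefix $0^\ell$. Any other prefix has the form $J'0^\ell$ with $J'\in\mathcal J_i$ and $0\le\ell\le L_{i+1}$, and both label it by its last letter. By \eqref{markov} and \eqref{dini},
$$
\sum_{J\in\mathcal J_i}\nu^\tau_\theta[\sigma J0^{L_{i+1}}]\ge(1-2^{-i-1})\,\nu^\tau_\theta[\sigma].
$$
Summing over $I\in\I_i$ gives $\nu^\tau_\theta(U_{i+1})\ge(1-2^{-i-1})\nu^\tau_\theta(U_i)$. Therefore
$$
\nu^\tau_\theta(\mathcal N)\ge\nu^\tau_\theta(U_0)\prod_{i=0}^\infty(1-2^{-i-1})>0,
$$
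and $\tau$ is not spectral by \eqref{null}.
\end{proof}

\end{document}
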